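# Sharp bounds on the distance to Gaussianity of grey random fields on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beghin, Leonenko and Marinucci bounded the characteristic-function distance between a grey spherical field and a Gaussian field by $C_*(1-\beta)+8e^{-2}\gamma M_2+o(1-\beta)$ as $\beta\uparrow1$. We prove the bound $C_*(1-\beta)+e^{-1}\gamma M_2$ for every $\beta\in(0,1]$, and show that both constants are optimal. We then prove upper and lower bounds in total variation for every multivariate subordinator, with no moment assumptions. They give the exact worst-case rate in the number of harmonic coefficients. For a field observed up to multipole $L$, they reveal a transition at $(1-\beta)L\log L\asymp1$, whose profile we compute.

## 1. Setting and previous results

Throughout, $c,C>0$ are absolute constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. We write $\mathbf 1=(1,\dots,1)$, $\psi=\Gamma'/\Gamma$, and $\gamma_E$ for Euler's constant.

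Fix positive integers $n_1,\dots,n_d$ and $\beta\in(0,1]$, and put
$$N=n_1+\dots+n_d,\qquad \varepsilon=1-\beta .$$
Let $H$ be a $d$-dimensional subordinator with Laplace exponent
$$\varphi(z)=\langle b,z\rangle+\int(1-e^{-\langle z,x\rangle})\,\nu(dx).$$
Let $T$ be a Mittag-Leffler variable, so that
$$\mathbb Ee^{-zT}=E_\beta(-z)=\sum_{k\ge0}\frac{(-z)^k}{\Gamma(1+\beta k)},\qquad \mathbb ET^p=\frac{\Gamma(1+p)}{\Gamma(1+\beta p)}\quad(\operatorname{Re}p>-1).\tag{1}$$
Let $Z=(Z_1,\dots,Z_d)$ be standard Gaussian, with $Z_j\in\mathbb R^{n_j}$. Take $H,T,Z$ independent and set
$$X=\big(\sqrt{H_j(T)}\,Z_j\big)_{j\le d}.$$

For $n_j=2\ell_j+1$ and $C_{\ell_j}>0$, the vectors $\sqrt{C_{\ell_j}}X_j$ are the harmonic coefficients of the grey field of [1] at the multipoles $\ell_j$. The vectors $\sqrt{C_{\ell_j}}Z_j$ are those of its Gaussian counterpart. The factors $\sqrt{C_{\ell_j}}$ do not affect the distances
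$$D_{CF}=\sup_\xi\big|\mathbb Ee^{i\langle\xi,X\rangle}-\mathbb Ee^{i\langle\xi,Z\rangle}\big|=\sup_{z\in\mathbb R_+^d}\big|E_\beta(-\varphi(z))-e^{-\|z\|_1}\big|,$$
$$d_{TV}(X,Z)=\sup_A|\mathbb P(X\in A)-\mathbb P(Z\in A)|.$$
Total variation is the stronger distance, since $D_{CF}\le 2d_{TV}(X,Z)$.

Call $H$ *normalized* if $\mathbb EH(1)=\mathbf 1$, and put
$$\mu=\max_j\int x_j^2\,\nu(dx)\in[0,\infty].$$
Condition 6.3 of [1] requires that $H$ be normalized, with $b=(1-\gamma)\mathbf 1$ and $\mu<\infty$. In the notation of [1], $\mu=\gamma M_2$. Define
$$f_1(z)=ze^{-z}\Big(\gamma_E+\sum_{k\ge1}\frac{z^k}{k\,k!}\Big)-1+e^{-z},\qquad C_*=\sup_{z>0}|f_1(z)|\approx0.371856 .$$
The function $f_1$ is $-F$ in [1], and the supremum is attained at $z_*\approx3.244$.

To my knowledge, the best previous result is [1, Theorem 6.5]. Under Condition 6.3, as $\beta\uparrow1$,
$$D_{CF}\le C_H\,\varepsilon+\frac8{e^2}\,\mu+o(\varepsilon),\qquad C_H=\sup_z|f_1(\varphi(z))|\le C_* .\tag{2}$$
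Lemma 6.8 of [1] gives a separate upper bound on $D_{CF}$ for stable subordinators.

The following general results are related.

- Simon [2] proved that $(1+\Gamma(1-\beta)z)^{-1}\le E_\beta(-z)\le(1+z/\Gamma(1+\beta))^{-1}$ for $z\ge 0$ and $0<\beta<1$. These bounds do not tend to $e^{-z}$ as $\beta\uparrow1$. Paris [3] studied the large-$z$ expansion in this limit.
- On the real line, Bobkov, Chistyakov and Götze proved $d_{TV}(rZ,Z)\le C\operatorname{Var}r$ for an independent $r\ge0$ with $\mathbb Er^2=1$; see [4, (4.2)].
- Fujikoshi, Ulyanov and Shimizu [5] gave moment-based $L^1$ upper bounds for multivariate scale mixtures.
- Devroye, Mehrabian and Reddad [6] determined the total variation distance between two centred Gaussians up to absolute constants.

## 2. New results

Let $\omega(x)=x^2/e$ for $0\le x\le e$, and $\omega(x)=2x-e$ for $x\ge e$. This function is convex and is at most $x^2/e$. Put
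$$\Omega=\max_j\int\omega(x_j)\,\nu(dx),$$
which is finite for every normalized $H$.

**Theorem 1.** For every normalized $H$ and every $\beta\in(0,1]$,
$$c(\varepsilon+\Omega)\le D_{CF}\le C_*\varepsilon+\Omega\le C_*\varepsilon+\frac{\mu}{e}.$$
In the bound $D_{CF}\le C_*\varepsilon+\mu/e$, neither $C_*$ nor $1/e$ can be decreased, even under Condition 6.3.

Theorem 1 implies (2). This is immediate when $C_H=C_*$. If $C_H<C_*$, then $b=0$ and $\nu$ has total mass less than $z_*$, so $\mu>1/z_*$ by Cauchy–Schwarz. In that case $(8e^{-2}-e^{-1})\mu>0.2>C_*\varepsilon$ for $\beta\ge1/2$.

For total variation, let $|x|_n^2=\sum_jn_jx_j^2$ and define
$$q=\int(1\wedge|x|_n^2)\,\nu(dx),\qquad m=b+\int_{|x|_n\le1}x\,\nu(dx),\qquad t_*=N^{\varepsilon/2},$$
$$\Delta=\varepsilon\sqrt N+q+|t_*m-\mathbf 1|_n .$$

**Theorem 2.** For every subordinator $H$, normalized or not, and every $\beta\in(0,1]$,
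$$c\max\Big\{\frac{1\wedge\Delta}{\sqrt d},\ 1\wedge\varepsilon\sqrt N\Big\}\le d_{TV}(X,Z)\le C(1\wedge\Delta).$$
If $H_1=\dots=H_d$, then $d_{TV}(X,Z)\asymp1\wedge\Delta$. In general, the order $d^{-1/2}$ in the lower bound cannot be improved.

So for any fixed number of multipoles, the distance is determined up to constants, uniformly in the multipoles, in $\beta$ and in $H$. For a general $H$ and large $d$, a factor $\sqrt d$ remains between the bounds. The following consequences have no such loss.

**Corollary 3.**

**(a) Worst-case rate.** For $\mu_0\ge0$,
$$\sup_{H\text{ normalized},\ \mu\le\mu_0}d_{TV}(X,Z)\asymp1\wedge\big(\varepsilon\sqrt N\log(eN)+N\mu_0\big).$$
The same holds if the supremum is restricted to Condition 6.3.

**(b) Transition profile.** For every normalized $H$,
$$\Big|d_{TV}(X,Z)-\operatorname{erf}\Big(\frac{\varepsilon\sqrt N\log N}{8}\Big)\Big|\le C(\varepsilon\sqrt N+N\mu).$$
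In particular, suppose all multipoles $0\le\ell\le L$ are observed, so that $N=(L+1)^2$. If $L\to\infty$, $L^2\mu\to0$ and $(1-\beta)L\log L\to a\in[0,\infty)$, then $d_{TV}(X,Z)\to\operatorname{erf}(a/4)$.

**(c) Stable fields.** If $\varphi(z)=(z_1+\dots+z_d)^\alpha$ with $0<\alpha<1$, then
$$d_{TV}(X,Z)\asymp1\wedge\Big(\sqrt N\,\big(2-\alpha-\beta+|\alpha-\beta|\log N\big)\Big).$$

The distance $D_{CF}$ tends to zero throughout the transition in (b), so it cannot detect that transition. Part (c) shows that the two sources of non-Gaussianity can partly cancel: the logarithm disappears when $\alpha=\beta$.

## 3. Proof of Theorem 1

We first find the optimal Lipschitz constant of the Mittag-Leffler function with respect to its order.

**Lemma 4.** For $0<\beta\le1$ and $z\ge0$, we have $|\partial_\beta E_\beta(-z)|\le C_*$. In particular, $|E_\beta(-z)-e^{-z}|\le C_*\varepsilon$.

*Proof.* Put $g(z)=ze^{-z}$ and
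$$f_\beta(z)=\sum_{k\ge1}k\,\psi(1+\beta k)\frac{(-z)^k}{k!}.$$
Termwise differentiation and (1) give
$$\partial_\beta E_\beta(-z)=-\mathbb Ef_\beta(zT).$$
The interchange of sum and expectation is valid because $\sum_k k|\psi(1+\beta k)|z^k/\Gamma(1+\beta k)<\infty$. It therefore suffices to prove $|f_\beta|\le C_*$.

The formula $\psi(1+p)=-\gamma_E+\int_0^\infty\frac{1-e^{-px}}{e^x-1}dx$ gives
$$f_\beta(z)=\gamma_Eg(z)+\int_0^\infty\frac{g(ze^{-\beta x})-g(z)}{e^x-1}\,dx=\gamma_Eg(z)+\int_0^z\frac{g(u)-g(z)}{\beta u\,((z/u)^{1/\beta}-1)}\,du.\tag{3}$$
By Bernoulli's inequality the last denominator is at least $z-u$, with equality for $\beta=1$. For $\beta=1$, the substitution $u=z-s$ recovers the function $f_1$ of Section 1. The first ten terms of the positive series there give
$$C_*\ge f_1(3)>0.369 .$$

*Step 1: the lower bound.* For $u<z$ we have $g(z)-g(u)\le(z-u)e^{-z}$. Hence $f_\beta(z)\ge(\gamma_E-1)g(z)>-0.16$.

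*Step 2: the upper bound for $z\le z_0:=9/4$.* If $z\le1$, the integrals in (3) are nonpositive, so $f_\beta(z)\le\gamma_E/e<C_*$.

Let $1\le z\le z_0$. Since $-g'\le e^{-2}$,
$$f_\beta(z)\le\gamma_Eg(z)+(z-1)e^{-2}+\int_0^1\frac{(g(u)-g(z))_+}{z-u}\,du .$$
The sum of the first two terms increases with $z$. At $z_0$ it is less than $0.137+0.170$.

For the integral, let $\tilde g=g$ on $[0,2]$ and $\tilde g(z)=(4-z)e^{-2}$ for $z\ge2$. Then $\tilde g$ is concave and $\tilde g\le g$. Also $g(u)\le e^{-1}-(1-u)^2/(2e)$ on $[0,1]$, because $g'(1)=0$ and $g''\le-1/e$ there. With $\delta_0=e^{-1}-\frac74e^{-2}$, we obtain for $u<1$
$$\frac{(g(u)-g(z))_+}{z-u}\le\frac{(\tilde g(u)-\tilde g(z_0))_+}{z_0-u}\le\frac45\Big(\delta_0-\frac{(1-u)^2}{2e}\Big)_+ .$$
The integral is therefore at most $\frac8{15}\delta_0\sqrt{2e\delta_0}<0.060$. Thus $f_\beta(z)<0.367<C_*$.

*Step 3: the upper bound for $z\ge z_0$.* We show that $f_\beta(z)$ increases with $\beta$. Let $\kappa(x)=x/(e^x-1)$. Differentiating the first form of (3) and substituting $u=ze^{-\beta x}$ gives
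$$\beta\,\partial_\beta f_\beta(z)=\int_0^z(u-1)e^{-u}\,\kappa\big(\beta^{-1}\log(z/u)\big)\,du.\tag{4}$$

At $(\beta,z)=(1,z_0)$ this quantity equals
$$I=\sum_{k\ge1}(-1)^ka_k,\qquad a_k=k^2\Big(\frac{\pi^2}6-\sum_{i\le k}\frac1{i^2}\Big)\frac{z_0^k}{k!}.$$
To four decimals, $a_1,\dots,a_9$ are
$$1.4511,\ 3.9987,\ 4.8494,\ 3.7815,\ 2.1783,\ 0.9961,\ 0.3779,\ 0.1225,\ 0.0347 .$$
For $k\ge4$ we have $a_{k+1}/a_k\le z_0(k+1)/k^2<1$. The tail starting at $k=10$ is thus positive, and $I>0.006$.

The function $\lambda=-(\log\kappa)'$ is positive and increasing, since $\lambda(0+)=1/2$ and $\lambda'(x)=x^{-2}-(2\sinh(x/2))^{-2}>0$. For $0<u<z_0$, the ratio
$$r(u)=\frac{\kappa(\beta^{-1}\log(z/u))}{\kappa(\log(z_0/u))}$$
is therefore nondecreasing:
$$\frac{ur'(u)}{r(u)}=\beta^{-1}\lambda\big(\beta^{-1}\log(z/u)\big)-\lambda\big(\log(z_0/u)\big)\ge0 .$$
Hence $(u-1)r(u)\ge(u-1)r(1)$ on $(0,z_0)$. The part of (4) over $[z_0,z]$ is nonnegative, so (4) is at least $r(1)I>0$. It follows that $f_\beta(z)\le f_1(z)\le C_*$. ∎

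**The upper bound in Theorem 1.** Write $z=r\theta$ with $r\ge0$, $\theta\in\mathbb R_+^d$ and $\|\theta\|_1=1$. Put $\phi(r)=\varphi(r\theta)$, and let $\nu_\theta$ be the image of $\nu$ under $x\mapsto\langle\theta,x\rangle$.

Since $H$ is normalized, there is a random variable $Y$ with mass $\langle b,\theta\rangle$ at $0$ and law $y\,\nu_\theta(dy)$ on $(0,\infty)$. Then
$$\phi'(r)=\mathbb Ee^{-rY},\qquad \phi(r)=\mathbb Eh(Y)\le r,\qquad\text{where } h(y)=\int_0^re^{-ty}dt .$$
The function $h$ is nonincreasing, and $yh(y)\le1$. Chebyshev's association inequality gives
$$1-\phi'(r)=\mathbb E[Yh(Y)]\le\mathbb E[Y\wedge e]\,\phi(r)+\mathbb E(1-e/Y)_+ .$$
Using $\phi e^{-\phi}\le1/e$ and the convexity of $\omega$, we get
$$e^{-\phi}(1-\phi')\le\mathbb E\Big[\frac{Y\wedge e}{e}+\Big(1-\frac eY\Big)_+\Big]=\int\omega(\langle\theta,x\rangle)\,\nu(dx)\le\Omega .$$
Thus $(e^{r-\phi(r)})'\le\Omega e^r$. Integration yields $0\le e^{-\phi(r)}-e^{-r}\le\Omega$. Together with Lemma 4, this proves $D_{CF}\le C_*\varepsilon+\Omega$.

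**The lower bound.** Since $\phi(r)\le r$, we have $D_{CF}\ge E_\beta(-r)-e^{-r}$ for every $r$. As $\beta\uparrow1$,
$$\frac{E_\beta(-3)-e^{-3}}{\varepsilon}\to f_1(3)>0 .$$
So $D_{CF}\ge c\varepsilon$ for all $\beta\ge\beta_0$, where $\beta_0<1$ is absolute. For $\beta\le\beta_0$, Simon's inequality gives $D_{CF}\ge(1+\Gamma(1-\beta_0)r)^{-1}-e^{-r}$, which is a positive constant for a large fixed $r$. Hence $D_{CF}\ge c\varepsilon$ for all $\beta$.

Next, let $\mathbf e_j$ be the $j$-th unit vector. Then
$$1-\varphi(\mathbf e_j)=\int(e^{-x_j}-1+x_j)\,\nu(dx)\ge c\int\omega(x_j)\,\nu(dx).$$
By Lemma 4,
$$D_{CF}\ge\max_j e^{-\varphi(\mathbf e_j)}-e^{-1}-C_*\varepsilon\ge c\,\Omega-C_*\varepsilon .$$
The two estimates together give $D_{CF}\ge c(\varepsilon+\Omega)$.

**Optimality.** For $H(t)=t\mathbf 1$ we have $\mu=0$ and $\liminf_{\beta\uparrow1}D_{CF}/\varepsilon\ge\sup|f_1|=C_*$.

For $H(t)=\Pi(t)\mathbf 1$, with $\Pi$ a unit-rate Poisson process, we have $\mu=1$. Letting $\|z\|_1\to\infty$ gives $D_{CF}\ge E_\beta(-1)$, which tends to $1/e$ as $\beta\uparrow1$. Both examples satisfy Condition 6.3. ∎

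## 4. A two-sided estimate for Gaussian scale mixtures

For a random vector $W\in\mathbb R^d$, define
$$M(W)=\mathbb E(1\wedge|W|^2),\qquad a(W)=\mathbb E[W1_{|W|\le1}],\qquad \mathcal D(W)=M(W)+|a(W)| .$$
Let $K=\operatorname{diag}(\sqrt{n_1},\dots,\sqrt{n_d})$, so that $|Kx|=|x|_n$.

**Proposition 5.** Let $V\in[0,\infty)^d$ be any random vector independent of $Z$, and let $W=K(V-\mathbf 1)$. Then
$$\frac{c}{\sqrt d}\,\mathcal D(W)\le d_{TV}\big((\sqrt{V_j}Z_j)_{j\le d},Z\big)\le C\,\mathcal D(W).$$

For deterministic $v\in[0,\infty)^d$, write $w=K(v-\mathbf 1)$. Let $P_w$ be the law of $(\sqrt{v_j}Z_j)_j$, with expectation $\mathbb E_w$. On the sample space $\prod_j\mathbb R^{n_j}$, put $R_j(x)=|x_j|^2/n_j$.

The key step is to find one bounded test function whose mean increases under every change of the variances. Mixing over $v$ then cannot cause cancellation.

**Lemma 6.** There is a measurable $\chi:\mathbb R^N\to[0,2]$ such that, for every $v\in[0,\infty)^d$,
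$$\mathbb E_w\chi-\mathbb E_0\chi\ge c\,d^{-1/2}(1\wedge|w|^2).$$

*Proof.* Let $k_j=n_j/2$ and
$$Q_j=k_j(R_j-1-\log R_j)\in[0,\infty].$$
Drop the index $j$ for the moment. Under $P_0$, the variable $R$ is gamma with shape and rate $k$. Gamma integrals, together with the standard bounds $\log k-\psi(k)\le1/k$ and $\psi'(k)\le1/k+1/k^2$, give
$$\mathbb E_0Q=k(\log k-\psi(k))\le1,\qquad \operatorname{Var}_0Q=k^2\psi'(k)-k\le1,$$
$$\mathbb E_wQ-\mathbb E_0Q=k(v-1-\log v),\qquad \mathbb E_we^{-Q}=\Big(\frac{4v}{(1+v)^2}\Big)^k\,\mathbb E_0e^{-Q}.\tag{5}$$

The variable $Q$ is stochastically larger under $P_w$ than under $P_0$. This is the classical unbiasedness argument for likelihood-ratio tests (Pitman [7]). Under $P_0$, the density of $\log R$ is proportional to $e^{-Q}$. Thus $\{Q\le t\}$ is a superlevel set of that density, and has at least the probability of any of its translates. Under $P_w$, the variable $\log R$ is translated by $\log v$. If $v=0$, then $Q=\infty$ and the claim is trivial.

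We may therefore choose independent pairs $(U_j,\eta_j)$, with $\eta_j\in[0,\infty]$, such that $U_j$ and $U_j+\eta_j$ have the laws of $Q_j$ under $P_0$ and $P_w$ respectively. Put
$$\zeta_j=1-e^{-\eta_j}\le1\wedge\eta_j,\qquad \alpha_j=1\wedge w_j^2 .$$
We claim that
$$\mathbb E\zeta_j\le4\alpha_j,\qquad \mathbb E[e^{-U_j}\zeta_j]\ge c\,\alpha_j.\tag{6}$$
The first inequality is trivial for $|w_j|\ge1/2$. Otherwise it follows from (5), since $v-1-\log v\le(v-1)^2$ for $|v-1|\le1/2$.

For the second, Jensen's inequality gives $\mathbb E_0e^{-Q_j}\ge e^{-1}$. By (5),
$$\mathbb E[e^{-U_j}\zeta_j]\ge e^{-1}\Big(1-\exp\Big\{-k_j\Big(\frac{v_j-1}{v_j+1}\Big)^2\Big\}\Big)\ge e^{-1}\big(1-e^{-\alpha_j/18}\big).$$
The last step follows by treating $v_j\le2$ and $v_j>2$ separately. This proves (6).

Now let $G(t)=\int_{-\infty}^te^{-|s|}ds$, with $G(\infty)=2$, and define
$$\chi=G\Big(d^{-1/2}\sum_j(Q_j-\mathbb E_0Q_j)\Big).$$
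This function does not depend on $v$. Set
$$\theta=\frac1{\max(1,\sum_j\alpha_j)},\qquad A=d^{-1/2}\sum_j(U_j-\mathbb EU_j),\qquad B=\theta d^{-1/2}\sum_j\zeta_j .$$
Since $0\le B\le d^{-1/2}\sum_j\eta_j$,
$$\mathbb E_w\chi-\mathbb E_0\chi\ge\mathbb E[G(A+B)-G(A)]\ge\mathbb E\big[Be^{-|A|-B}\big].$$

Let $A_j$ and $B_j$ be $A$ and $B$ with the $j$-th summand removed. They are independent of $(U_j,\zeta_j)$, and
$$|A|+B\le|A_j|+B_j+U_j+2,\qquad \mathbb E|A_j|\le1,\qquad \mathbb EB_j\le4 .$$
Independence, Jensen's inequality and (6) give
$$\mathbb E\big[\zeta_je^{-|A|-B}\big]\ge e^{-7}\,\mathbb E[\zeta_je^{-U_j}]\ge c\,\alpha_j .$$
Sum over $j$, and use $\theta\sum_j\alpha_j=1\wedge|w|^2$. ∎

*Proof of Proposition 5.* For $|w|\le1/2$, all $v_j$ lie in $[1/2,3/2]$, and $P_w$ has a density $p_w$. Its scores $\sigma_j=\partial_{w_j}\log p_w$ satisfy
$$\sigma_j=\frac{\sqrt{n_j}}{2v_j}\Big(\frac{R_j}{v_j}-1\Big),\qquad \partial_{w_j}\sigma_j=\frac1{2v_j^2}\Big(1-\frac{2R_j}{v_j}\Big).\tag{7}$$
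Under $P_w$ the scores are independent and centred, with $\mathbb E_w\sigma_j^2\le2$ and $\mathbb E_w|\partial_{w_j}\sigma_j|\le6$. The second derivative of $p_w$ in a direction $u$ is
$$p_w\Big(\langle u,\sigma\rangle^2+\sum_ju_j^2\,\partial_{w_j}\sigma_j\Big),$$
so its $L^1$ norm is at most $8|u|^2$.

Let $\sigma^0$ be the score at $w=0$, and let $\|\cdot\|$ be the variation norm of signed measures. Then
$$\big\|P_w-P_0-1_{|w|\le1}\langle w,\sigma^0\rangle P_0\big\|\le12\,(1\wedge|w|^2).$$
This follows from Taylor's formula when $|w|\le1/2$, and from the triangle inequality otherwise.

Let $\delta$ be the total variation distance in the proposition. Averaging over $W$ gives
$$\Big|\,2\delta-\mathbb E_0|\langle a(W),\sigma^0\rangle|\,\Big|\le12M(W).$$
The $\sigma^0_j$ are independent and centred, with variance $1/2$ and fourth moment at most $15/4$. Hölder's inequality therefore gives $\mathbb E_0|\langle a,\sigma^0\rangle|\asymp|a|$ for every vector $a$. Consequently,
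$$\delta\le C\,\mathcal D(W),\qquad |a(W)|\le C(\delta+M(W)).$$
Averaging Lemma 6 over $W$ gives $M(W)\le C\sqrt d\,\delta$, which completes the proof. ∎

## 5. Estimating the mixing vector

We now compute $\mathcal D(W)$, up to absolute constants, for $V=H(T)$.

Let $\rho(W,W')=\sup_f|\mathbb Ef(W)-\mathbb Ef(W')|$, where $f$ ranges over $C^2$ functions for which $|f|$, $|\nabla f|$ and $\|\nabla^2f\|_{op}$ are at most $1$. For such $f$, Taylor's formula gives
$$|\mathbb Ef(W)-f(0)-\langle\nabla f(0),a(W)\rangle|\le2M(W).$$
Also
$$\tfrac13M(W)\le\mathbb E\big(1-e^{-|W|^2/2}\big)\le M(W).\tag{8}$$
Testing with $e^{-|w|^2/2}$, and with $\sin\langle u,w\rangle$ for unit vectors $u$, now yields
$$\rho(W,0)\asymp\mathcal D(W).\tag{9}$$
Taylor's formula also shows that, if $\mathbb E[U\mid W_0]=0$, then
$$\rho(W_0+U+J,\,W_0)\le\tfrac12\mathbb E|U|^2+2\,\mathbb P(J\ne0).\tag{10}$$

The next lemma identifies $t_*=N^{\varepsilon/2}$ as the centre of $T$ at resolution $N^{-1/2}$. This shift is the source of the logarithms in Corollary 3.

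**Lemma 7.** Let $S=\sqrt N\,(T/t_*-1)$. Then:

(a) $\rho(S,0)\le C\varepsilon\sqrt N$.

(b) $M(\sqrt N(tT-1))\ge c\,(1\wedge\varepsilon\sqrt N)$ for every $t\ge0$.

*Proof.* We use the classical infinite divisibility of $\log T$; see [8]. Malmstén's formula
$$\log\Gamma(1+p)=-\gamma_Ep+\int_0^\infty\frac{e^{-px}-1+px}{x(e^x-1)}\,dx$$
and (1) give, for $\operatorname{Re}p\ge0$,
$$\mathbb ET^p=\exp\Big\{-\gamma_E\varepsilon p+\int_0^\infty(e^{-px}-1+px)\,\pi_\beta(x)\,dx\Big\},\tag{11}$$
where
$$\pi_\beta(x)=\frac1x\Big(\frac1{e^x-1}-\frac1{e^{x/\beta}-1}\Big)=\int_\beta^1\frac{dy}{4y^2\sinh^2(x/(2y))}.$$
The last integrand increases with $y$. Hence
$$\frac{\varepsilon\wedge\frac12}{\sinh^2x}\le\pi_\beta(x)\le\frac{\varepsilon}{4\sinh^2(x/2)}\le\frac\varepsilon{x^2}.\tag{12}$$
Put $h=N^{-1/2}$.

(a) Since $\rho\le2$, we may assume $\varepsilon\le1/2$. Then (12) gives
$$\int_h^\infty x\,\pi_\beta(x)\,dx=\varepsilon\log(1/h)+O(\varepsilon)=\log t_*+O(\varepsilon).$$
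Split the integral in (11) at $h$. The variable $Y=\sqrt N\log(T/t_*)$ then has the law of $y_0+U+J$, where $y_0$ is a constant, $U$ is centred and $J$ is compound Poisson. Moreover,
$$|y_0|\le C\varepsilon\sqrt N,\qquad \mathbb EU^2=N\int_0^hx^2\pi_\beta\,dx\le\varepsilon\sqrt N,\qquad \mathbb P(J\ne0)\le\int_h^\infty\pi_\beta\,dx\le\varepsilon\sqrt N .$$
By (10), $\rho(Y,0)\le C\varepsilon\sqrt N$.

Since $S=\sqrt N(e^{Y/\sqrt N}-1)$, we have $|S-Y|\le Y^2$ when $|Y|\le1$. So $\rho(S,Y)\le2M(Y)$, and (a) follows from (9).

(b) The case $t=0$ is trivial. For $t>0$, let $Y=\sqrt N\log(tT)$. By (11) and (12),
$$|\mathbb Ee^{iY}|\le\exp\Big\{-\int_0^h(1-\cos(x/h))\,\pi_\beta(x)\,dx\Big\}\le e^{-c\varepsilon\sqrt N}.$$
Hence $2M(Y)\ge\mathbb E(1-\cos Y)\ge c(1\wedge\varepsilon\sqrt N)$. To conclude, use
$$1\wedge N\log^2v\le4\big(1\wedge N(v-1)^2\big)\qquad(v>0).$$
This inequality is trivial for $|v-1|\ge1/2$, and follows from $|\log v|\le2|v-1|$ otherwise. ∎

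**Proposition 8.** Let $W=K(H(T)-\mathbf 1)$ and $\eta=\varepsilon\sqrt N+q$. Then
$$M(W)\ge c\,(1\wedge\eta),\qquad \mathcal D(W)\asymp1\wedge\Delta .$$

*Proof.* By (1), $1\le\mathbb ET\le3/2$ and $\mathbb ET^2\le3$. Put $W_0=K(Tm-\mathbf 1)$.

The Lévy–Itô decomposition gives $H(t)=tm+U(t)+J(t)$. Here $U$ is the compensated sum of the jumps with $|x|_n\le1$, and $J$ is the sum of the other jumps. We have $\mathbb E|U(t)|_n^2+\mathbb P(J(t)\ne0)\le tq$. By (10),
$$\rho(W,W_0)\le3q.\tag{13}$$

*Step 1: $M(W)\ge c(1\wedge q)$.* Assume $q>0$. Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^d$, and set
$$\Lambda=T\int(1-\cos\langle\xi,Kx\rangle)\,\nu(dx).$$
Conditioning on $(\xi,T)$ and using the Lévy–Khintchine formula,
$$\mathbb Ee^{-|W|^2/2}=\mathbb Ee^{i\langle\xi,W\rangle}\le\mathbb Ee^{-\Lambda}.$$
We have $\mathbb E\Lambda\ge\int(1-e^{-|x|_n^2/2})\,\nu(dx)\ge q/3$. Since $\|1-\cos\langle\xi,y\rangle\|_{L^2}\le2(1\wedge|y|^2)$, Minkowski's inequality gives $\mathbb E\Lambda^2\le12q^2$. The Paley–Zygmund inequality yields $\mathbb P(\Lambda\ge q/6)\ge c$. By (8),
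$$M(W)\ge\mathbb E(1-e^{-\Lambda})\ge c\,(1\wedge q).$$

*Step 2: $M(W)\ge c(1\wedge\varepsilon\sqrt N)$.* By (8), (13), Step 1 and the bound $M(W_0)\le1$,
$$M(W_0)\le C\big(M(W)+1\wedge q\big)\le CM(W).\tag{14}$$
The component of $W_0$ along the unit vector $K\mathbf 1/\sqrt N$ is $\sqrt N(\bar mT-1)$, where $\bar m=N^{-1}\sum_jn_jm_j$. Lemma 7(b) gives $M(W_0)\ge c(1\wedge\varepsilon\sqrt N)$. With Step 1, this proves the first assertion.

*Step 3: the upper bound on $\mathcal D(W)$.* Put $s=K(t_*m-\mathbf 1)$, so that $\Delta=\eta+|s|$. Then
$$W_0=s+Su,\qquad u=\frac{s+K\mathbf 1}{\sqrt N},\qquad |u|\le1+|s|.\tag{15}$$
If $|s|\le2$, then $\rho(W_0,s)\le9\rho(S,0)$. By (13) and Lemma 7(a),
$$\rho(W,s)\le C\eta\qquad\text{whenever }|s|\le2.\tag{16}$$
For $\Delta\le1$, (9) and (16) give $\mathcal D(W)\le C(\eta+|s|)=C\Delta$. For $\Delta>1$, use $\mathcal D(W)\le2$.

*Step 4: the lower bound on $\mathcal D(W)$.* We may assume that $\mathcal D(W)$ is below a small absolute constant, since otherwise the bound is trivial. The first assertion then gives $\eta\le C\mathcal D(W)$. By (14), (9) and Lemma 7(a), it follows that $M(W_0)+M(S)<1/4$.

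By Markov's inequality, the event $\{|W_0|\le1/2,\ |S|\le1/2\}$ has positive probability. On this event, (15) gives $|s|\le\frac12+\frac12(1+|s|)$. Since $s$ is deterministic, $|s|\le2$. Now (9) and (16) give
$$1\wedge|s|\le\mathcal D(s)\le C\rho(s,0)\le C(\eta+\mathcal D(W))\le C\mathcal D(W).$$
Hence $1\wedge\Delta\le C\mathcal D(W)$. ∎

## 6. Proof of Theorem 2

Propositions 5 and 8 give
$$c\,d^{-1/2}(1\wedge\Delta)\le d_{TV}(X,Z)\le C(1\wedge\Delta).$$
If $H_1=\dots=H_d$, regard all the coordinates as one block of size $N$. This leaves $\Delta$ unchanged and replaces $d$ by $1$.

**The lower bound independent of $d$.** The vector $\Theta=(|Z_j|^2/|Z|^2)_j$ is independent of $|Z|$. Put $\tilde V=\langle\Theta,H(T)\rangle$, so that $|X|^2=\tilde V|Z|^2$. Let $Z'$ be a copy of $Z$, independent of everything else. Rotation invariance and Proposition 5 with one block give
$$d_{TV}(X,Z)\ge d_{TV}(|X|,|Z|)=d_{TV}\big(\sqrt{\tilde V}Z',Z'\big)\ge c\,M\big(\sqrt N(\tilde V-1)\big).$$
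Given $\Theta$, the process $\langle\Theta,H\rangle$ is a one-dimensional subordinator. Applied conditionally, the first assertion of Proposition 8 bounds the right side below by $c(1\wedge\varepsilon\sqrt N)$.

**Optimality of $d^{-1/2}$.** Fix $d$ and the $n_j$. Take $\beta=1$ and
$$H_j(t)=t+h\,n_j^{-1/2}(\Pi_j(t)-t),\qquad 0<h\le1,$$
with independent unit-rate Poisson processes $\Pi_j$. Then $m=\mathbf 1$ and $\Delta=dh^2$. The vector $W$ is centred, with covariance $h^2I$ and $\mathbb E|W|^3=O_d(h^3)$.

The map $w\mapsto P_w$ is bounded in variation norm and smooth near $0$. As $h\downarrow0$, Taylor's formula gives
$$2d_{TV}(X,Z)=\frac{h^2}2\,\mathbb E_0\Big|\sum_j\frac{\partial_{w_j}^2p_w|_{w=0}}{p_0}\Big|+o(h^2).$$
By (7), the summands are independent and centred, with uniformly bounded variances. Hence
$$\limsup_{h\downarrow0}\frac{d_{TV}(X,Z)}{\Delta}\le\frac C{\sqrt d}.$$
This completes the proof. ∎

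## 7. Proof of Corollary 3

If $\varepsilon\sqrt N\ge1$, then $d_{TV}(X,Z)\asymp1$ by Theorem 2, and all three estimates hold. So assume $\varepsilon\sqrt N\le1$. Then $1\le t_*\le2$ and $t_*-1\asymp\varepsilon\log N$.

**(a)** For normalized $H$, we have $\mathbf 1-m=\int_{|x|_n>1}x\,\nu(dx)$. Both $q$ and $|m-\mathbf 1|_n$ are therefore at most $\int|x|_n^2\,\nu(dx)\le N\mu$. Thus
$$\Delta\le\varepsilon\sqrt N+3N\mu+\sqrt N(t_*-1),$$
which proves the upper bound.

For the lower bound we use two examples. Both have identical components and satisfy Condition 6.3.

- For $H(t)=t\mathbf 1$, we have $\mu=0$ and $\Delta\asymp\varepsilon\sqrt N\log(eN)$.
- If $\mu_0>0$, take $H(t)=\lambda\Pi(t/\lambda)\mathbf 1$ with $\lambda=1\wedge\mu_0$. Then $\mu=\lambda$ and $q=\min(1/\lambda,N\lambda)\ge1\wedge N\mu_0$.

**(b)** Apply Theorem 2 to the subordinator $H/t_*$. Its parameters $q'$ and $m'$ satisfy
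$$q'\le N\mu,\qquad |t_*m'-\mathbf 1|_n=\Big|\int_{|x|_n>t_*}x\,\nu(dx)\Big|_n\le N\mu .$$
Therefore
$$d_{TV}(X,\sqrt{t_*}Z)\le C(\varepsilon\sqrt N+N\mu).\tag{17}$$

It remains to compare the two Gaussians $\sqrt{t_*}Z$ and $Z$. With $k=N/2$, the variable $\sqrt k\log(|Z|^2/N)$ has the log-concave density
$$g_k(y)=\frac{k^{k-1/2}e^{-k}}{\Gamma(k)}\,e^{-u_k(y)},\qquad u_k(y)=k\big(e^{y/\sqrt k}-1-y/\sqrt k\big).$$
Replacing $Z$ by $\sqrt{t_*}Z$ translates this variable by $\tau=\sqrt k\log t_*$. A log-concave density and its translate cross only once. By rotation invariance,
$$d_{TV}(\sqrt{t_*}Z,Z)=\sup_y\int_y^{y+\tau}g_k(x)\,dx .$$

The density $g_k$ is uniformly within $Ck^{-1/2}$ of the standard normal density. Indeed, Stirling's formula shows that its prefactor is $(2\pi)^{-1/2}+O(1/k)$. For $|y|\le\sqrt k$, we have $u_k(y)\ge y^2/3$ and $u_k(y)=y^2/2+O(|y|^3/\sqrt k)$. For $|y|\ge\sqrt k$, both densities are $O(e^{-k/3})$. Consequently,
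$$d_{TV}(\sqrt{t_*}Z,Z)=\operatorname{erf}\Big(\frac{\tau}{2\sqrt2}\Big)+O\Big(\frac\tau{\sqrt k}\Big)=\operatorname{erf}\Big(\frac{\varepsilon\sqrt N\log N}8\Big)+O(\varepsilon\log N).$$
Combining this with (17) proves (b).

**(c)** The components of $H$ are identical, with no drift and Lévy density $\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$. Put $\delta=1-\alpha$. Direct integration gives
$$q=\frac{2N^{\alpha/2}}{(2-\alpha)\Gamma(1-\alpha)}\asymp\delta N^{\alpha/2},\qquad m=\frac{\alpha N^{-\delta/2}}{\Gamma(2-\alpha)}\,\mathbf 1 .$$
If $\delta\sqrt N\ge1$, then $\delta N^{\alpha/2}=\delta^\delta(\delta\sqrt N)^\alpha\ge c$, and both sides of (c) are of order one.

Otherwise, $q\asymp\delta\sqrt N$ and $t_*m=\big(N^{(\alpha-\beta)/2}+O(\delta)\big)\mathbf 1$. In this case $|\alpha-\beta|\log N$ is bounded, so $|N^{(\alpha-\beta)/2}-1|\asymp|\alpha-\beta|\log N$. Hence
$$\Delta\asymp\sqrt N\,\big(\varepsilon+\delta+|\alpha-\beta|\log N\big),$$
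and Theorem 2 completes the proof. ∎
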